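\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\zb}{{\bar z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\bigskip
\begin{center}
BRST FIXED POINTS AND THE SINGULARITIES OF COSET SPACE-TIMES
\end{center}
\bigskip

\centerline{ABSTRACT}

\begin{quote}
We determine when the BRST fixed points of a twisted gauged WZW model lie on
the singularity of its space-time. For every Riemannian or Lorentzian
Kazama-Suzuki coset of equal rank, with any anomaly-free gauging, we prove that
a fixed point which obeys Gauss' law and has a non-flat connection maps the
whole world-sheet into the singularity. We identify the singular points which
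occur; in the $4$ dim.\ Nappi-Witten universe they are the big bang and the big
crunch. Without Gauss' law, non-zero flux still forces the world-sheet to meet
the singularity if the gauge group is abelian and the connection is generic.
For non-abelian groups this can fail on an open set of connections.
\end{quote}
\newpage

Recent work of Oz and Zigdon \cite{OZ} has returned to Witten's observation
\cite{W1} that the gauged WZW action becomes topological near the singularity
of the $2$ dim.\ black hole. Around a point fixed by a subgroup $K$ of the gauge
group they find a $K/K$ model, and they note that a massless gauge field does
not by itself signal such a structure. The relation between singularities and
fixed points of the gauge action goes back to \cite{GQ}.

These results describe the theory at a singular point chosen in advance. Eguchi
\cite{E} proposed something stronger: after a topological twist, the BRST
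symmetry itself should drive the fields to the singularity by reducing their
holonomy. He argued this for $SL(2;R)/U(1)$, adapting Witten's treatment of
$SU(2)/U(1)$ \cite{W2}, and asked whether it holds in general and in four
dimensions. Later studies of the twisted models, for $SU(n)/T$ \cite{NS} and for
compact K\"ahler cosets \cite{BHT}, describe the theory on the branch $g\in H$ of
fixed points. We know of no result which controls all branches in higher rank.

In this article we answer the question for the Kazama-Suzuki models \cite{KS} of
equal rank. There are three results, labeled (A), (B) and (C) below. Result (A)
is local and covers non-abelian and asymmetric gaugings. It also closes a gap in
the $2$ dim.\ argument. Result (B) extends the degree argument of \cite{E,W2} to
abelian gauge groups of any rank, and (C) shows that this argument does not
extend to all non-abelian groups. All three concern smooth, real solutions of the
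fixed point equations, as in \cite{E}. We do not evaluate path integrals.

Let us first define the models. Let $G$ be a connected real form of a connected
complex reductive group $G_\C$. A bar denotes conjugation with respect to $G$,
and $\la\ ,\ \ra$ is a non-degenerate invariant form on $\f g$ which includes the
levels. A connected group $H$ acts by $g\to h_Lgh_R^{-1}$ through two embeddings
$X\to X_L,X_R$ of its Lie algebra $\f h$. The absence of anomalies means
\beq
\la X_L,Y_L\ra=\la X_R,Y_R\ra\equiv\la X,Y\ra .
\eeq
The world-sheet $\Sigma$ is a connected Riemann surface, and
$Dg=dg+A_Lg-gA_R$. Define an operator $M_g$ on $\f h$ by
\beq
\la X,M_gY\ra=\la X_L,\Ad_gY_R\ra .
\eeq
The term of the action quadratic in $A$ is proportional to
$\la A_\zb,(1-M_g)A_z\ra$. Eliminating $A$ gives a $\sigma$-model with dilaton
$e^{-2\Phi}\propto\det(1-M_g)$, whose metric has the signature of
$\f h_L^\perp$ \cite{GQ,QS}. The space-time singularity is therefore
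\beq
{\cal S}=\{\,g\in G:\ \det(1-M_g)=0\,\}.
\eeq

We assume that the complexifications of $\f h_L$ and $\f h_R$ are Levi factors of
parabolic subalgebras $\f p_L,\f p_R$ of $\f g_\C$, with nilradicals
$\f n_L=\f p_L^\perp$ and $\f n_R=\f p_R^\perp$. This is the condition for $N=2$
supersymmetry at equal rank. The two parabolics are chosen independently, so
both the A and the B twist are included. With the fermions set to zero, the BRST
variations of the antighosts vanish when \cite{W2,E,BHT}
\beq
g^{-1}D_zg\in\f p_R,\qquad D_\zb g\,g^{-1}\in\f p_L .
\label{brst}
\eeq
The equation of motion of $A$, which we call Gauss' law, is
\beq
(g^{-1}D_zg)_{\f h_R}=0,\qquad (D_\zb g\,g^{-1})_{\f h_L}=0 .
\label{gauss}
\eeq

In the black hole model $G=SL(2;R)$, $X_L=-X_R\propto\sigma_3$, and
\beq
g=\begin{pmatrix}a&u\\-v&b\end{pmatrix},\qquad ab+uv=1,\qquad 1-M_g=2(1-uv).
\eeq
Here $\f p_L$ is lower and $\f p_R$ upper triangular. Any diagonal $g$ solves
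(\ref{brst}) for every $A$. It lies at $u=v=0$, on the horizon. In \cite{E} this
branch is discarded because it requires a bundle of degree zero. The gauge group,
however, is the contractible group $R$, so every bundle has degree zero and some
further input is needed.

Gauss' law is the natural input. The stress tensor of the twisted model is BRST
exact only modulo (\ref{gauss}) \cite{BHT}, and in the $G/G$ model (\ref{gauss})
is itself the localization equation \cite{GG}. We shall see that it can replace
the topological assumption altogether.

Call the model {\it semi-definite} if the hermitian form $\la\xi,\bar\xi\ra$ is
semi-definite on $\f n_L$ and on $\f n_R$. Riemannian cosets have this property,
and so do the cosets of split signature whose $\f n_L,\f n_R$ are real. So does
every Lorentzian coset. Indeed, an element of $\f n_L$ or $\f n_R$ is null, so its
real and imaginary parts are orthogonal and of equal norm, and they cannot both be
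time-like. Put $\f r_L=\f g\cap\f n_L$, $\f r_R=\f g\cap\f n_R$ and
\beq
\f k_g=\{\,X\in\f h:\ X_L-\Ad_gX_R\in\f r_L\cap\Ad_g\f r_R\,\}.
\label{kg}
\eeq
This contains the Lie algebra of the stabilizer of $g$. Pairing the condition
with $\f h_L$ shows that
\beq
\f k_g\subset\ker(1-M_g).
\label{ker}
\eeq

\medskip\noindent
{\bf (A)} {\it In a semi-definite model, let $(g,A)$ solve (\ref{brst}) and
(\ref{gauss}). Then at every $p\in\Sigma$ the holonomy algebra of $A$ is contained
in $\f k_{g(p)}$. In particular, if the curvature $F$ is non-zero at a single
point, all of $\Sigma$ is mapped into ${\cal S}$, and the corank of $1-M_g$ is
everywhere at least the dimension of the holonomy group. Conversely, every
$\f k_g$ is the holonomy algebra of a solution located at $g$.}
\medskip

To prove this, put $\theta=Dg\,g^{-1}$ and $\nu=\theta_\zb$. Since $\theta$ is
real, $\theta_z=\bar\nu$. We first note that for any smooth fields whatever,
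\beq
\nu,\ \bar\nu\ \in\ \f p_L+\Ad_g\bar{\f p}_R
\quad\mbox{on a dense open subset of }\Sigma .
\label{tan}
\eeq
By the Bruhat decomposition \cite{B}, $G_\C$ is a finite union of double cosets
$P_Lw\bar P_R$. Each is a gauge invariant complex submanifold whose boundary
consists of cosets of smaller dimension. Given an open set $U\subset\Sigma$, take
a coset of the largest dimension that $g(U)$ meets. Its preimage in $U$ is open,
and there $dg$ is tangent to the coset. The terms $A_Lg$ and $gA_R$ are tangent to
it as well. Its tangent space is $(\f p_L+\Ad_g\bar{\f p}_R)g$, which gives
(\ref{tan}).

On the other hand, (\ref{brst}) and (\ref{gauss}) together say that
\beq
\nu\in\f n_L\cap\Ad_g\bar{\f n}_R=(\f p_L+\Ad_g\bar{\f p}_R)^\perp .
\eeq
Thus $\nu$ is at once normal and tangent to the double coset. Hence
$\la\nu,\bar\nu\ra=0$ on a dense set, and so everywhere. A null vector of a
semi-definite form lies in its radical, so $\nu$ is orthogonal to $\bar{\f n}_L$.
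It is also orthogonal to $\f h_L$, and therefore lies in
$\f n_L\cap\bar{\f n}_L$, the complexification of $\f r_L$. The same applies to
$\Ad_{g^{-1}}\bar\nu\in\f n_R$. We conclude that (\ref{brst}) and (\ref{gauss})
imply
\beq
Dg\,g^{-1}\in\f r_L\cap\Ad_g\f r_R .
\label{real}
\eeq
The converse is clear. Note that (\ref{real}) no longer involves the complex
structure of $\Sigma$.

Next we use the Maurer-Cartan identities for $\theta$ and $\theta'=g^{-1}Dg$,
\beq
F_L-\Ad_gF_R=D\theta-\theta\wedge\theta,\qquad
\Ad_{g^{-1}}F_L-F_R=D\theta'+\theta'\wedge\theta' .
\eeq
The spaces $\f r_L$ and $\f r_R$ are subalgebras normalized by $\f h_L$ and
$\f h_R$. The two right hand sides therefore lie in $\f r_L$ and $\f r_R$
respectively, and $F$ takes its values in $\f k_g$.

Now let $X(s)\in\f h$ be parallel along a path, and put $Y=X_L-\Ad_gX_R$. Then
\beq
D_sY=[\theta_s,Y]-[\theta_s,X_L].
\eeq
The last term lies in $\f r_L$, so the class of $Y$ in $\f g/\f r_L$ obeys a
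homogeneous linear equation. If it vanishes initially, it vanishes along the
path. The same holds for $\Ad_{g^{-1}}Y$ modulo $\f r_R$. Parallel transport thus
preserves $\f k_g$. By the Ambrose-Singer theorem the holonomy algebra is spanned
by parallel transports of values of $F$, so it lies in $\f k_g$.

For the converse, write (\ref{kg}) as $\Ad_gX_R\in X_L+\f r_L$ and
$\Ad_{g^{-1}}X_L\in X_R+\f r_R$. Both conditions are preserved by commutators, so
$\f k_g$ is a subalgebra. A constant $g$ and any $\f k_g$-valued $A$ solve
(\ref{real}). Take $A=\sum X_i\,\omega_i$, where $X_i$ is a basis of $\f k_g$ and
the $\omega_i$ are non-closed one-forms supported in disjoint discs. Its holonomy
algebra is $\f k_g$. This proves (A).

The non-flat fixed points thus sweep out exactly the set
${\cal S}_0=\{g:\f k_g\neq0\}\subset{\cal S}$. In Riemannian signature
$\f r_L=\f r_R=0$, so (\ref{real}) reads $Dg=0$ and $\f k_g$ is the stabilizer
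algebra. If $M_gX=X$, then $Y=X_L-\Ad_gX_R$ is orthogonal to $\f h_L$. Comparing
the norms of $X_L$ and $X_L-Y$ gives $\la Y,Y\ra=0$, so $Y=0$. Hence
\beq
\f k_g=\ker(1-M_g),\qquad {\cal S}_0={\cal S}\qquad\mbox{(Riemannian signature)}.
\label{riem}
\eeq
The fixed points then reach precisely the points with a continuous stabilizer,
which is where \cite{OZ} find a $K/K$ model.

For the $2$ dim.\ black hole we have
\beq
\sigma_3+g\sigma_3g^{-1}=2\begin{pmatrix}ab&-au\\-bv&-ab\end{pmatrix}.
\eeq
This lies in $\f r_L$ only when $a=0$. Every non-flat solution therefore has
$a\equiv0$ and $uv\equiv1$. This is the conclusion of \cite{E}, now with no
assumption on the bundle.

Let us turn to four dimensions. The Nappi-Witten space-times \cite{NW} have
$G=SL(2;R)\times SU(2)$ and a $2$ dim.\ abelian $\f h$. Take orthonormal
generators $T_1\propto\sigma_3$ and $T_2\propto i\sigma_3$ in the two factors. Let
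$X_R=X$ and $X_L=RX$, where $R$ is a rotation by an angle $0<\alpha<\pi$. Put
$\lambda_i=\la T_i,\Ad_gT_i\ra$ and $\Lambda={\rm diag}(\lambda_1,\lambda_2)$, so
that $\lambda_1=1-2uv$ and $|\lambda_2|\leq1$. Then $M_g=R^T\Lambda$ and
\beq
\det(1-M_g)=\sin^2\!\frac\alpha2\,(1+\lambda_1)(1+\lambda_2)
+\cos^2\!\frac\alpha2\,(1-\lambda_1)(1-\lambda_2).
\eeq
In the closed universes $|\lambda_1|\leq1$ this vanishes only at
$\Lambda=\pm\,{\rm diag}(1,-1)$. These are the big bang and big crunch
singularities. For $|\lambda_1|>1$ it vanishes on singular walls, where the gauge
action has no fixed points \cite{EGKR}.

Let $0\neq X\in\f k_g$. Pairing (\ref{kg}) with $T_i$ and with $\Ad_gT_i$ gives
$RX=\Lambda X$ and $\Lambda RX=X$, so $\Lambda^2X=X$. Since $R$ has no real
eigenvector, neither component of $X$ can vanish and $\Lambda\neq\pm1$. Hence
$\Lambda=\pm\,{\rm diag}(1,-1)$. Both values occur: if the $SL(2;R)$ matrix is
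diagonal or antidiagonal, $g$ is fixed by the invariant vector of the reflection
$R^T\Lambda$. Thus the non-flat fixed points sit on the big bang and the big
crunch, and never on the walls in $|\lambda_1|>1$. In four dimensions the twisted
model selects singularities, but not all of them.

We now drop Gauss' law and ask how far (\ref{brst}) alone will go. Let $H$ be
abelian, let $\Sigma$ be closed, and let $\mu=\int_\Sigma F\in\f h$ be the flux.
In a disc we can choose a gauge with $A_\zb=-\partial_\zb\varphi$, where $\varphi$
takes values in $i\f h$ and is determined up to a harmonic function. We call $A$
{\it generic} if every real-analytic function of $(z,\varphi)$, defined near a
point of the graph of $\varphi$ and vanishing on the graph, vanishes identically
near that point. The values of $F$ then span $\f h$, since otherwise a linear
component of $\varphi$ would be harmonic.

(Generic connections form a residual set in the $C^\infty$ topology. Relative to
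an analytic reference connection, the Hodge decomposition makes $\varphi$ a
global smooth function, up to locally analytic terms which do not matter. Suppose
there is an analytic relation. Differentiate it in $\varphi$ as often as needed
and apply the implicit function theorem. On some disc, one component of $\varphi$
is then an analytic function $\Psi$ of $z$ and the other components. Fix a
rational disc, a rational complex polydisc on which $\Psi$ is holomorphic, a
compact rational box in it containing the arguments, and an integer bound on
$|\Psi|$. There are countably many choices. For each, the admissible $\varphi$
form a closed set by Montel's theorem. It has no interior, since any $\varphi$ can
be approximated by one in which that component alone is non-analytic on the disc.)

\medskip\noindent
{\bf (B)} {\it Let $H$ be abelian, $\Sigma$ closed and $\mu\neq0$. If
$\f n_L,\f n_R$ are real, every solution of (\ref{brst}) maps all of $\Sigma$ into
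${\cal S}$. If the space-time is Riemannian or Lorentzian and $A$ is generic,
every solution of (\ref{brst}) meets ${\cal S}$.}
\medskip

In the second part ``meets'' cannot be strengthened. For $SU(2)/U(1)$, any
holomorphic section $s\not\equiv0$ of a bundle of positive degree gives a solution
$(1+|s|^2)^{-1/2}\left(\begin{smallmatrix}1&-\bar s\\s&1\end{smallmatrix}\right)$,
which is singular only at the zeros of $s$.

For the proof write $\f b_1=\f p_L$ and $\f b_2=\bar{\f p}_R$, which are now Borel
subalgebras. Eq.~(\ref{brst}) reads $\nu\in\f b_1\cap\Ad_g\f b_2$. Equivalently,
the flags
\beq
x=gB_2,\qquad y=g^{-1}B_1
\eeq
are holomorphic sections with respect to $A_L$ and $A_R$. We have
$D_zg\in\bar{\f b}_1g$ and $D_\zb g\in g\f b_2$. Along any path, therefore,
$\dot g=\beta_1g+g\beta_2$ with $\beta_1\in\bar{\f b}_1$ and $\beta_2\in\f b_2$.
It follows that $g$ stays in a single cell $\bar B_1wB_2$ over all of $\Sigma$,
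where $\Ad_w$ maps $\f h_{R\C}$ to $\f h_{L\C}$. Write $g=n_1wtn_2$, with $n_1,n_2$
in the unipotent radicals and $t$ in the complex torus of $\f h_R$. Then $t$ is
unique and smooth, and
\beq
t^{-1}\dot t=\Ad_{w^{-1}}(\beta_1)_{\f h_L}+(\beta_2)_{\f h_R}.
\label{tdot}
\eeq

Define an isometry $O$ of $\f h_\C$ by $(OX)_R=\Ad_{w^{-1}}X_L$. The one-form
$t^{-1}dt+(OA-A)_R$ is gauge invariant. Integrating its derivative over $\Sigma$
gives
\beq
O\mu=\mu .
\label{flux}
\eeq
We also need the following fact, for $X\in\f h_\C$:
\beq
\mbox{if $X_L$ fixes $x$, then $M_g^TX=OX$.}
\label{lem}
\eeq
Indeed, in that case $\Ad_{g^{-1}}X_L\in\f b_2$. Conjugation by $tn_2$ does not
change the Cartan component of an element of $\f b_2$. The Cartan component
$(M_g^TX)_R$ therefore equals that of $\Ad_{w^{-1}}\Ad_{n_1^{-1}}X_L$, which is
$(OX)_R$.

If $\f b_2$ is real, then $x$ is both holomorphic and antiholomorphic, that is,
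parallel. It is then fixed by every value of $F_L$, and so by $\mu_L$. Now
(\ref{flux}) and (\ref{lem}) give $M_g^T\mu=\mu$ at every point. This is the first
part of (B).

For the second part, choose the overall sign so that there is at most one time
direction, and consider the roots of $\f h_L$ or $\f h_R$. A root which is neither
real nor imaginary would give a real null $2$-plane, which is impossible. A real
root is orthogonal to all imaginary roots and there is at most one pair of them,
so it spans a factor $sl(2;R)$. Each imaginary pair spans a positive plane. In any
other simple factor the roots are thus all compact or all non-compact. A root
which is the sum of two non-compact roots is compact, so every simple factor is
compact or $sl(2;R)$.

On an $sl(2;R)$ factor where $\f h_R$ is hyperbolic, $x$ is parallel, hence fixed
by all of $\f h_L$ for generic $A$. Since $x$ is a real flag, $\f h_L$ is then
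hyperbolic too. The same holds with left and right exchanged. Such factors and the
center do not contribute to the motion of the flags. Let $G'$ be the adjoint group
of the remaining factors. In $G'$ the two Cartan subgroups are compact tori
$T_L,T_R$, and $\la\xi,\bar\xi\ra$ is positive on $\f n_L$ and $\f n_R$. We work in
$G'$ from now on. We note that $O$ is real. On $G'$ it maps imaginary roots to
imaginary roots, and on a hyperbolic factor it is $\pm1$.

Let us use genericity. Locally $x=e^{\varphi_L}x_0(z)$ and
$y=e^{\varphi_R}y_0(z)$, with $x_0,y_0$ holomorphic. The flag $x$ determines $g$ up
to $T_R$, and $y$ determines it up to $T_L$. A $T_L\times T_R$ invariant polynomial
in $g$ can thus be computed from either flag. The equality of the two results is an
analytic relation in $(z,\varphi)$, so it holds identically. Invariant polynomials
separate the orbits of a compact group. Hence at each point of $\Sigma$, and for
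all small $\xi\in i\f h$, the flags $e^{\xi_L}x$ and $e^{\xi_R}y$ again come from a
single element of $G'$. Infinitesimally, for each $\xi$ there is a real
$\delta=\dot gg^{-1}$ with
\beq
\delta-\xi_L\in\Ad_g\f b_2,\qquad \delta+\Ad_g\xi_R\in\f b_1 .
\label{delta}
\eeq

(To justify the differentiation, lift $e^{s\xi_L}x$ and $e^{s\xi_R}y$ separately to
smooth curves through $g$. For each $s$ they lie on the same $T_L\times T_R$ orbit.
Their stabilizer is the graph of a homomorphism from the stabilizer of $x$ in $T_L$
to $T_R$. Such homomorphisms cannot vary continuously, so the stabilizer is
independent of $s$. The points with this stabilizer form a submanifold with a smooth
orbit space. The two velocities therefore differ by an element of
$\f h_L+\Ad_g\f h_R$, which can be absorbed into the choice of lifts.)

We draw two consequences from (\ref{delta}). The first is that
\beq
\mbox{$X_L$ fixes $x$ for every $X\in(1-O)\f h$.}
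\label{fix}
\eeq
Let $\ell=\log|t|\in i\f h$, regarded as a function of $\xi$. By (\ref{delta}) and
its conjugate we may apply (\ref{tdot}) in two ways: with
$(\beta_1,\beta_2)=(\xi_L,\Ad_{g^{-1}}(\delta-\xi_L))$, or with
$(\delta-\Ad_g\xi_R,\xi_R)$. The real element $\delta$ drops out of $\ell$, and the
Jacobian of $\ell$ is
\beq
L=O-M_g^T=1-OM_g .
\label{jac}
\eeq
By (\ref{lem}) and its transpose, the discarded factors contribute zero to both
expressions. Eq.~(\ref{jac}) implies $L^TO=L$ for all small $\xi$. The tensor
$\tau(X,Y,Z)=\la\partial_X\partial_Y\ell,Z\ra$ therefore satisfies
\beq
\tau(X,Y,Z)=\tau(Y,X,Z)=\tau(X,Z,OY).
\eeq
Applying the last relation twice gives $\tau(X,Y,Z)=\tau(X,OY,OZ)$. Alternating the
two relations three times gives $\tau(X,Y,Z)=\tau(OX,OY,OZ)$. Hence
$\tau((1-O)X,\cdot,\cdot)=0$.

On the other hand, let $\eta=\Ad_{g^{-1}}\xi_L$, and let $\eta_-=\sum\eta_\gamma$ be
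its component in $\f n_R$, expanded in roots. Its component in $\bar{\f n}_R$ is
$-\bar\eta_-$. By (\ref{delta}), the part of $\Ad_{g^{-1}}\delta$ orthogonal to
$\f h_R$ is $\eta_-+\bar\eta_-$. Differentiating $L\xi=O\xi-\eta_{\f h_R}$ gives
\beq
\tau(\xi,\xi,Z)=\la Z_R,[\Ad_{g^{-1}}\delta,\eta]\ra
=-2\sum_\gamma\gamma(Z_R)\,\la\eta_\gamma,\overline{\eta_\gamma}\ra .
\eeq
Choose $Z$ with all $\gamma(Z_R)>0$. The sum vanishes only if $\eta_-=0$, that is,
only if $\xi_L$ fixes $x$. This proves (\ref{fix}).

The second consequence is that $x$ moves only along the orbit of the complex torus:
\beq
D_zx\in\f h_{L\C}\cdot x\quad\mbox{on a dense open subset of }\Sigma .
\label{orb}
\eeq
To see this consider the complex vector space
\beq
W=\{\,\zeta\in\f b_1\cap\Ad_g\f b_2:\ \bar\zeta\in\f b_1+\Ad_g\f b_2\,\}.
\eeq
If $\zeta\in W$ has no component along $\f h_L$, it is nilpotent and lies in both
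nilradicals. It is then orthogonal to $\bar\zeta$, and so vanishes. Thus
$\dim W\leq{\rm rank}\,G'$.

Let $\rho(\zeta)=\bar\zeta\bmod\Ad_g\f b_2$, an antilinear map from $W$ to the
tangent space at $x$. The stabilizer of $x$ in the complex torus is cut out by
characters. Its Lie algebra is therefore invariant under conjugation and lies in
$\ker\rho$. It follows that $\dim\rho(W)\leq\dim(\f h_{L\C}\cdot x)$. But by
(\ref{delta}) the element $\zeta=\delta-\xi_L+\Ad_g\xi_R$ belongs to $W$, and
$\rho(\zeta)=2\xi_L\cdot x$. Hence $\rho(W)=\f h_{L\C}\cdot x$. By (\ref{tan}),
$\nu\in W$ on a dense open set, and $\rho(\nu)=D_zx$. This proves (\ref{orb}).

Suppose finally that $g$ avoids ${\cal S}$. By (\ref{lem}), no non-zero element of
$\ker(1-O)$ fixes $x$ at any point. With (\ref{fix}) and a count of dimensions, this
shows that $\f h_\C=\ker(1-O)\oplus{\rm im}(1-O)$, and that the stabilizer algebra of
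$x$ is ${\rm im}(1-O)$ everywhere. The spaces $\f h_{L\C}\cdot x$ thus have constant
dimension, and (\ref{orb}) extends to all of $\Sigma$. There is then a unique smooth
one-form $c$ with values in $\ker(1-O)$ such that $Dx=-c_L\cdot x$. The flag $x$ is
parallel for $A+c$, so $F+dc$ takes values in ${\rm im}(1-O)$. Integration gives
$\mu\in{\rm im}(1-O)$, and (\ref{flux}) then gives $\mu=0$. This contradiction
completes the proof of (B).

One might expect (B) to hold for all gauge groups. It does not.

\medskip\noindent
{\bf (C)} {\it In the vector gauged $SU(6)/S(U(2)\times U(4))$ model on the sphere,
there is a bundle of non-zero flux and an open set of connections on it, for each of
which (\ref{brst}) has a solution that avoids ${\cal S}$.}
\medskip

The gauge field is a connection on $E\oplus E'$, of ranks $2$ and $4$. Take
$\f p_L=\bar{\f p}_R$ to be the stabilizer of $E$, which is the twist studied in
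\cite{BHT}. Then (\ref{brst}) says that $gE$ and $g^{-1}E$ are holomorphic
subbundles. Start from a direct sum of line bundles,
\beq
E={\cal O}(-1)^{2},\qquad E'=Y\oplus Y',\qquad
Y={\cal O}(-1)^{2},\qquad Y'={\cal O}(2)^{2}.
\eeq
The total degree is zero and $\deg E=-2$. Let $s:Y\to Y'$ be a $2\times2$ matrix of
cubic forms, no two of which have a common zero. Let $l_1,l_2$ be constant diagonal
unitary matrices, each with distinct eigenvalues, with $\det l_1\det l_2=1$. Let $U$
be the identity on $E$, and on $E'$ put
\beq
U=\begin{pmatrix}1&-s^\dagger\\ s&1\end{pmatrix}
\begin{pmatrix}(1+s^\dagger s)^{-1/2}\,l_1&0\\0&(1+ss^\dagger)^{-1/2}\,l_2\end{pmatrix}.
\eeq
Let $\sigma$ exchange $E$ and $Y$ and fix $Y'$. Then $g=U\sigma$ is special unitary,
$g^{-1}E=Y$, and $gE$ is the graph of $s$. So (\ref{brst}) holds.

By (\ref{riem}), $g$ is singular at a point only if it commutes there with a non-zero
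$X\in\f h$. Such an $X$ preserves $E$ and $g^{-1}E=Y$, and hence $Y'$. Since
$g=\sigma$ on $Y$, it commutes with $\sigma$ and so with $U$. It then commutes with the
unitary polar factors $l_1,l_2$ of the diagonal blocks of $U$, and is therefore
diagonal. It also commutes with $s$. At least three entries of $s$ are non-zero at each
point, so all eigenvalues of $X$ are equal. As $X$ is traceless, $X=0$. Thus $g$ avoids
${\cal S}$.

For both subbundles $gE$ and $g^{-1}E$ of $E'$, the obstruction space to deformations is
$H^1({\cal O}(3))^4=0$. By the implicit function theorem they deform to holomorphic
subbundles for every nearby connection. Choose special unitary automorphisms $u_1,u_2$
of $E'$, close to the identity, which carry $gE$ and $g^{-1}E$ to their deformations.
Then $u_1gu_2^{-1}$ solves (\ref{brst}) for the new connection. It is close to $g$, so it
too avoids ${\cal S}$. This proves (C).

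The sign of the flux matters in this example. If $\deg E>0$ and $E,E'$ are semistable,
the uniqueness of the Harder-Narasimhan filtration gives $gE=E$, so only the branch
$g\in H$ exists. For the opposite sign, (C) shows that the reduction to $g\in H$ cannot
follow from (\ref{brst}) alone. It does not show that the other branches contribute to
the path integral. By (A), none of the solutions in (C) obeys Gauss' law.

The association of \cite{E} between BRST fixed points, reduced holonomy and
singularities is thus a general property of these space-times once Gauss' law is
imposed, and (\ref{kg}) is its exact form. Flat connections are a necessary exception,
since any constant $g$ with $A=0$ is a solution. We have not treated cosets of unequal
rank, models which are not semi-definite, or complex saddle points of the gauge field,
and we do not know whether genericity can be removed from (B). It would be interesting to
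compute the contributions of the strata of ${\cal S}_0$ to correlation functions, and in
particular those of the big bang and the big crunch in four dimensions.

\end{document}
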